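\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CU}{\mathcal U}
\newcommand{\CS}{\mathcal S}
\newcommand{\CP}{\mathcal P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CX}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Are the diameters of polynomial Fatou components square-summable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ range over the bounded Fatou components of a polynomial. The areas of these sets have a finite sum, and a theorem of Bishop on Kleinian groups suggests that $\sum_U(\diam U)^2$ should be finite as well. We prove that this is false. There is a quadratic polynomial, with a Siegel disk and a Julia set of zero area, for which $\sum_U(\diam U)^2=\infty$. The divergence survives every quasiconformal change of coordinates. It therefore occurs in every degree, and for a dense set of parameters in the boundary of the Mandelbrot set.
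\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a polynomial of degree at least two, and let $\CU(f)$ be the collection of its bounded Fatou components, that is, of the components of the interior of its filled Julia set. These sets are disjoint and lie in a fixed disk, so their areas have a finite sum, and so do the squares of their in-radii. We ask whether they are always round enough, on average, that
\begin{equation}\label{eq:question}
\sum_{U\in\CU(f)}(\diam U)^2<\infty .
\end{equation}
The corresponding statement is a theorem for all finitely generated Kleinian groups. Our main result is that it fails for polynomials, already in the family
\[
P_\alpha(z)=e^{2\pi i\alpha}z+z^2,\qquad \alpha\in\R .
\]

\begin{Theorem}\label{thm:main}
There is an irrational number $\theta$ such that $P_\theta$ has a Siegel disk with the critical point on its boundary, the Julia set of $P_\theta$ has zero area, and
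\begin{equation}\label{eq:main}
\sum_{U\in\CU(P_\theta)}\big(\diam h(U)\big)^2=\infty
\end{equation}
for every quasiconformal homeomorphism $h:\C\to\C$. In particular, \eqref{eq:question} fails for $f=P_\theta$.
\end{Theorem}

\begin{Corollary}\label{cor:dense}
The inequality \eqref{eq:question} fails for $f(z)=z^2+c$ for a dense set of $c$ in the boundary of the Mandelbrot set. It also fails for some polynomial of each degree $d\ge2$.
\end{Corollary}

The question comes from Sullivan's dictionary between Kleinian groups and iteration. For a finitely generated Kleinian group, \citet{maskit} showed that the fourth powers of the spherical diameters of the components of the domain of discontinuity are summable, and \citet{bishop} proved that the squares are summable. Square-summability is also known for some random sets, for instance for conformal loop ensembles \citep{dm}.

For rational maps, \citet{nt}, extending a result of Merenkov and Sabitova, treated semi-hyperbolic maps with connected Julia set and infinitely many Fatou components. He showed that the exponent of convergence of the diameters is the Hausdorff dimension of the Julia set, which for these maps is less than two. \citet{zeng} proved that the diameters tend to zero for polynomials without irrationally neutral cycles. For the maps $P_\alpha$, \citet{dl} recently showed that certain enlargements of preimages of the Siegel disk are uniform quasidisks. This does not conflict with Theorem \ref{thm:main}, because the enlarged sets need not be disjoint. Rational maps whose Julia set is a Cantor set of circles \citep{mcm88} have infinitely many large annular Fatou components, but the bounded Fatou components of a polynomial are simply connected, and we know of no earlier polynomial counterexample to \eqref{eq:question}. We do not address exponents larger than two, or whether \eqref{eq:question} can fail for a polynomial without Siegel disks.

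Theorem \ref{thm:main} will follow from a statement about the overlap of the convex hulls of the components. For $z\in\C$ set
\[
M_\alpha(z)=\#\{U\in\CU(P_\alpha)\,:\,z\in\conv U\}.
\]
The integral of $M_\alpha$ is the sum of the areas of the convex hulls, so \eqref{eq:question} would make $M_\alpha$ integrable. (A sum over components is also converted into an area integral, with a different integrand, in the proof of square-summability for planar Brownian motion by \citet*{hnps}.) The next proposition shows that the tail of $M_\alpha$ obeys no universal rate of decay. We write $|A|$ for the area of $A$.

\begin{Proposition}\label{prop:tail}
Let $(a_m)$ be any sequence of positive numbers tending to $0$. There is an irrational $\theta$ such that $P_\theta$ has a Siegel disk with the critical point on its boundary, the Julia set of $P_\theta$ has zero area, and
\[
|\{M_\theta\ge m\}|>a_m\qquad\text{for infinitely many } m.
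\]
\end{Proposition}

The proof occupies Sections \ref{sec:area} and \ref{sec:hull}, and the idea is as follows. Split the Siegel disk into an invariant subdisk and an outer layer, and split each preimage of the disk in the same way. In Section \ref{sec:area} we find perturbations of $\alpha$ under which the outer layer of each given component loses almost all its area, while the union of all outer layers hardly changes in measure. In Section \ref{sec:hull} we show that the given components nevertheless keep their convex hulls. A typical point of an outer layer thus stays in the hulls which contained it before, and it also falls into a new component, so $M_\alpha$ increases by one. This step can be repeated any number of times with an arbitrarily small total loss of area. A category argument then produces $\theta$.

Two deep results are used, both stated in Section \ref{sec:area}. One is the area estimate from the construction of Julia sets of positive area by \citet{bc}. The other is the theorem of \citet{ch13} that the postcritical set has zero area. Both rest on the renormalization theory of Inou and Shishikura. The picture of a perturbed Siegel disk sending long fingers through the old one is due to Buff and Ch\'eritat, and the method of passing to a limit while controlling the conformal radius goes back to \citet*{abc}.

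{\bf Notation.}
We write $B(r)$ for the open disk of radius $r$ about $0$, and $d(z,A)$ for the distance from $z$ to $A$. The filled Julia set, the Julia set and the critical point of $P_\alpha$ are $K_\alpha$, $J_\alpha$ and $c_\alpha$. The closure of $\{P_\alpha^j(c_\alpha):j\ge1\}$ is $\CP_\alpha$, and $\CU_\alpha=\CU(P_\alpha)$. Note that $K_\alpha\subset\ol{B(2)}$.

If $P_\alpha$ is linearizable at $0$, then $\Delta_\alpha$ is its Siegel disk and $\phi_\alpha:B(r_\alpha)\to\Delta_\alpha$ is the conformal map with $\phi_\alpha(0)=0$ and $\phi_\alpha'(0)=1$. Otherwise we put $r_\alpha=0$. Suppose $r_\alpha>0$. For $U\in\CU_\alpha$, let $k(U)$ be the least $k\ge0$ with $P_\alpha^k(U)=\Delta_\alpha$, and let $g_U:\Delta_\alpha\to U$ be the inverse of this iterate; see (F2) in the appendix. For $0<\rho\le r_\alpha$ define
\[
\Delta_\alpha(\rho)=\phi_\alpha(B(\rho)),\qquad
U(\rho)=g_U(\Delta_\alpha(\rho)),\qquad
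L_\alpha(\rho)=K_\alpha\setminus\bigcup_{U\in\CU_\alpha}U(\rho).
\]
Thus $L_\alpha(\rho)$ consists of the points of $K_\alpha$ whose orbits never enter $\Delta_\alpha(\rho)$.

We close the introduction by deriving the theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:tail}]
Take $\theta$ from the proposition with $a_m=1/\log(m+1)$, and let $h$ be quasiconformal. The constants below depend only on $h$.

Given $U\in\CU_\theta$, choose $x,y\in U$ with $|x-y|\ge\frac12\diam U$. Every $z\in\conv U$ satisfies $|z-x|\le 2|y-x|$. Since $h$ is quasisymmetric, $|h(z)-h(x)|\le C\diam h(U)$, and therefore
\[
|h(\conv U)|\le\pi C^2(\diam h(U))^2 .
\]
By the area distortion theorem \citep{astala}, applied to $h^{-1}$, there are $b>0$ and $p\ge1$ such that $|h(A)|\ge b|A|^p$ for all Borel sets $A\subset\ol{B(2)}$. Hence, for infinitely many $m$,
\[
\pi C^2\sum_{U\in\CU_\theta}(\diam h(U))^2
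\ \ge\ \int_{\C}M_\theta\circ h^{-1}
\ \ge\ m\,\big|h(\{M_\theta\ge m\})\big|
\ \ge\ \frac{b\,m}{(\log(m+1))^p}.
\]
The right side tends to infinity, which gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Suppose that an iterate of a polynomial $f$ has a quadratic-like restriction which is hybrid equivalent to $P_\theta$. The conjugacy is quasiconformal near the full continuum $K_\theta$, so it agrees on $K_\theta$ with a quasiconformal homeomorphism $h$ of $\C$ \citep[Section II.8]{lv}. The set $h(K_\theta)$ lies in the filled Julia set of $f$. The set $h(J_\theta)$ lies in the Julia set of $f$, because repelling periodic points are dense in it. So for $U\in\CU_\theta$, the domain $h(U)$ lies in the Fatou set of $f$ and has its boundary in the Julia set, which means that $h(U)\in\CU(f)$. By \eqref{eq:main}, the inequality \eqref{eq:question} fails for $f$.

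Every open set which meets the boundary of the Mandelbrot set contains a small copy of the Mandelbrot set \citep{dh,mcm00}. Since $K_\theta$ is connected, this copy contains a parameter $c$ for which an iterate of $z^2+c$ has a quadratic-like restriction hybrid equivalent to $P_\theta$. The map $z^2+c$ then has an indifferent cycle, so $c$ is a boundary point of the Mandelbrot set. This proves the first assertion.

For $d\ge3$ and small $\eps\neq0$, the polynomial $P_\theta(z)+\eps z^d$ has a quadratic-like restriction onto $B(4)$. It fixes $0$ with multiplier $e^{2\pi i\theta}$, and it is linearizable there by (F1). By the straightening theorem \citep{dh}, the restriction is hybrid equivalent to a quadratic polynomial. That polynomial has a fixed Siegel disk of rotation number $\theta$, so it is affinely conjugate to $P_\theta$.
\end{proof}

\section{Estimates on the area of perturbed Siegel disks}
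\label{sec:area}

Fix an integer $N$ which is large enough for Theorems \ref{thm:bc} and \ref{thm:ch} below. Call an irrational number in $(0,1)$ of {\bf high type} if all its partial quotients are at least $N$. Let $\CS$ be the set of numbers of high type whose partial quotients are bounded.

The goal of this section is the following proposition. It says that the area of the outer layer of the Siegel disk can be handed over to the outer layers of other components.

\begin{Proposition}\label{prop:thin}
Let $\alpha\in\CS$ and $0<\rho<r_\alpha$. There is a sequence $\alpha_n\to\alpha$ in $\CS$ such that $r_{\alpha_n}>\rho$ for all $n$, and
\begin{equation}\label{eq:thin}
|L_\alpha(\rho)\setminus L_{\alpha_n}(\rho)|\to0,
\qquad
|\Delta_{\alpha_n}\setminus\Delta_{\alpha_n}(\rho)|\to0 .
\end{equation}
\end{Proposition}

We first state the two results on which the proof is based.

\begin{Theorem}[Buff and Ch\'eritat]\label{thm:bc}
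Let $\alpha\in\CS$, $0<\rho<r_\alpha$ and $\eps>0$. There is an $\alpha'\in\CS$ with
\[
|\alpha'-\alpha|<\eps,\qquad \rho<r_{\alpha'}<\rho+\eps,\qquad
|L_{\alpha'}(\rho)|\ge(1-\eps)\,|L_\alpha(\rho)| .
\]
\end{Theorem}

This is the main proposition of the section ``The linearizable case'' of \citet{bc}, numbered Proposition 19 in the arXiv version. The set of rotation numbers used in its proof is their $\CS_N$, the numbers of bounded type with partial quotients at least $N$, for $N$ sufficiently large. They can make $r_{\alpha'}$ close to any prescribed $\rho'\in(\rho,r_\alpha)$, and we have taken $\rho'$ close to $\rho$.

\begin{Theorem}[{\citealp[Theorem A]{ch13}}]\label{thm:ch}
If $\beta$ is a Brjuno number of high type, then $|\CP_\beta|=0$.
\end{Theorem}

We will apply Theorem \ref{thm:ch} at an auxiliary parameter $\beta$, chosen so that the postcritical set varies continuously at $\beta$, and then move back into $\CS$.

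\begin{proof}[Proof of Proposition \ref{prop:thin}]
\noindent{\bf Step 1.} Fix $\eps>0$, let
\[
\CS'=\big\{\alpha'\in\CS\,:\,|\alpha'-\alpha|<\eps,\ r_{\alpha'}>\rho,\ |L_{\alpha'}(\rho)|>|L_\alpha(\rho)|-\eps\big\},
\]
and let $Y$ be the closure of $\CS'$ in $\R$. The set $Y$ is compact and contains $\alpha$. By Lemma \ref{lem:cont}, the function $\beta\mapsto r_\beta$ is upper semicontinuous, so $r_\beta\ge\rho$ on $Y$. The inequalities defining $\CS'$ are strict. Applying Theorem \ref{thm:bc} at each point of $\CS'$, we therefore find that
\begin{equation}\label{eq:densesmall}
\{\beta\in Y\,:\,r_\beta<\rho+\delta\}\ \text{ is dense in $Y$ for every }\delta>0 .
\end{equation}

For each $z\in\C$ the function $\beta\mapsto d(z,\CP_\beta)=\inf_{j\ge1}|z-P_\beta^j(c_\beta)|$ is upper semicontinuous as well. A real semicontinuous function on a complete metric space is continuous at every point of a residual set. So there is a $\beta\in Y$ at which the restrictions to $Y$ of the conformal radius, and of these distance functions for all $z$ with rational coordinates, are continuous.

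By \eqref{eq:densesmall} we have $r_\beta=\rho$. In particular $\beta$ is a Brjuno number, by (F1). Each partial quotient is locally constant near an irrational number, so $\beta$ is of high type. Theorem \ref{thm:ch} now gives $|\CP_\beta|=0$. Choose $\beta_n\in\CS'$ with $\beta_n\to\beta$. Since distance functions are $1$-Lipschitz in $z$,
\begin{equation}\label{eq:pcont}
d(z,\CP_{\beta_n})\to d(z,\CP_\beta)\qquad\text{for every }z\in\C .
\end{equation}

\noindent{\bf Step 2.} We claim that each $z\notin\CP_\beta$ lies outside $\Delta_{\beta_n}\setminus\Delta_{\beta_n}(\rho)$ for all large $n$. We use the continuations $U^n\in\CU_{\beta_n}$ of the components $U\in\CU_\beta$ given by Lemma \ref{lem:cont}. Note that $U=U(\rho)$ for every $U\in\CU_\beta$, because $r_\beta=\rho$. There are three cases.

If $z\in\Delta_\beta$, then $z\in\Delta_{\beta_n}(\rho)$ for large $n$, by Lemma \ref{lem:cont}(iii).

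If $z\in U$ for some $U\in\CU_\beta$ other than $\Delta_\beta$, then for large $n$ we have $z\in U^n$ and $U^n\ne\Delta_{\beta_n}$, by parts (iii) and (i) of the same lemma.

In the remaining case $z$ is not in the interior of $K_\beta$. Let $D$ be the disk about $z$ of radius $\frac12d(z,\CP_\beta)$. It contains a point outside $K_\beta$, and this point is outside $K_{\beta_n}$ for large $n$. By \eqref{eq:pcont} and (F2), the disk $D$ is disjoint from $\partial\Delta_{\beta_n}\subset\CP_{\beta_n}$ for large $n$. Since $D$ is connected, it is then disjoint from $\Delta_{\beta_n}$. This proves the claim.

Since $|\CP_\beta|=0$, bounded convergence gives $|\Delta_{\beta_n}\setminus\Delta_{\beta_n}(\rho)|\to0$. So some $\alpha'\in\CS'$ satisfies $|\Delta_{\alpha'}\setminus\Delta_{\alpha'}(\rho)|<\eps$.

\medskip
\noindent{\bf Step 3.} Let $\alpha_n$ be the number $\alpha'$ obtained for $\eps=1/n$. Then $\alpha_n\to\alpha$, $r_{\alpha_n}>\rho$, and the second limit in \eqref{eq:thin} holds. By parts (iii) and (iv) of Lemma \ref{lem:cont}, each point outside $L_\alpha(\rho)$ is outside $L_{\alpha_n}(\rho)$ for large $n$. Hence $|L_{\alpha_n}(\rho)\setminus L_\alpha(\rho)|\to0$, and
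\[
|L_\alpha(\rho)\setminus L_{\alpha_n}(\rho)|
=|L_\alpha(\rho)|-|L_{\alpha_n}(\rho)|+|L_{\alpha_n}(\rho)\setminus L_\alpha(\rho)|
\le\frac1n+o(1).\qedhere
\]
\end{proof}

\section{Estimates on the overlap of convex hulls}
\label{sec:hull}

In this section we prove Proposition \ref{prop:tail}. The main step is to make $M_\alpha$ as large as we like on a set whose area is fixed in advance.

\begin{Proposition}\label{prop:layers}
Let $\alpha\in\CS$, $0<\rho<r_\alpha$ and $\eps>0$. For every integer $m\ge0$ there is an $\alpha'\in\CS$ with
\[
|\alpha'-\alpha|<\eps,\qquad r_{\alpha'}>\rho,\qquad
\big|L_{\alpha'}(\rho)\cap\{M_{\alpha'}\ge m\}\big|>|L_\alpha(\rho)|-\eps .
\]
\end{Proposition}

We need two lemmas. The first says that convex hulls do not shrink under perturbations within $\CS$, even when the conformal radius drops. The reason is that the perturbed Siegel disk still has to reach the critical point. As before, $U^n$ is the continuation of $U$ from Lemma \ref{lem:cont}.

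\begin{Lemma}\label{lem:hull}
Let $\alpha_n\to\alpha$ in $\CS$, with $\liminf r_{\alpha_n}>0$. If $U\in\CU_\alpha$ and $z\in\conv U$, then $z\in\conv U^n$ for all large $n$.
\end{Lemma}

\begin{proof}
The set $\conv U$ is open, so each of its points is interior to the convex hull of finitely many points of $U$. This remains true when those points are moved slightly. It is therefore enough to show that
\begin{equation}\label{eq:fingers}
d(g_U(w),U^n)\to0\qquad\text{for every }w\in\Delta_\alpha .
\end{equation}
For $w=0$ this is part of Lemma \ref{lem:cont}(ii). Otherwise $w$ lies on the invariant curve $\Gamma=\partial\Delta_\alpha(t)$ for some $0<t<r_\alpha$. Fix $s\in(t,r_\alpha)$ and $\delta>0$. On $\Gamma$ the map $P_\alpha$ is conjugate to an irrational rotation, so there is an $\ell$ such that every orbit on $\Gamma$ comes within $\delta$ of $w$ in at most $\ell$ steps.

By (F2) and (F3), we have $c_\alpha\notin\ol{\Delta_\alpha(t)}$ and $c_{\alpha_n}\in\partial\Delta_{\alpha_n}$. Since $c_{\alpha_n}\to c_\alpha$, the domain $\Delta_{\alpha_n}$ is not contained in $\ol{\Delta_\alpha(t)}$ when $n$ is large. So there is a path
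\[
\gamma_n\subset\Delta_{\alpha_n}\cap\ol{\Delta_\alpha(t)}
\]
from $0$ to a point $x_n\in\Gamma$. Choose $j_n\le\ell$ with $|P_\alpha^{j_n}(x_n)-w|<\delta$, and put $\gamma_n'=P_{\alpha_n}^{j_n}(\gamma_n)$. This path starts at $0$ and lies in $\Delta_{\alpha_n}$. The first $\ell$ iterates of $P_{\alpha_n}$ converge uniformly to those of $P_\alpha$ on the $P_\alpha$-invariant compact set $\ol{\Delta_\alpha(t)}$. Hence, for large $n$, the path $\gamma'_n$ also lies in $\Delta_\alpha(s)$, and it ends at a point $y_n$ with $|y_n-w|<2\delta$.

Let $g_n$ be the inverse branch on $\Delta_\alpha(s)$ from Lemma \ref{lem:cont}(ii). The path $g_n(\gamma_n')$ starts in $U^n$ and is mapped into $\Delta_{\alpha_n}$ by an iterate of $P_{\alpha_n}$, so it stays in $U^n$. In particular $g_n(y_n)\in U^n$. Since $g_n\to g_U$ uniformly, $g_U$ is continuous at $w$, and $\delta$ is arbitrary, \eqref{eq:fingers} follows.
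\end{proof}

The second lemma shows that the perturbations of Section \ref{sec:area} raise the multiplicity by one.

\begin{Lemma}\label{lem:onemore}
Let $\alpha\in\CS$ and $0<\rho<r_\alpha$, and let $(\alpha_n)$ be as in Proposition \ref{prop:thin}. Then for every integer $m\ge0$,
\[
\liminf_{n\to\infty}\big|L_{\alpha_n}(\rho)\cap\{M_{\alpha_n}\ge m+1\}\big|
\ \ge\ \big|L_\alpha(\rho)\cap\{M_\alpha\ge m\}\big| .
\]
\end{Lemma}

\begin{proof}
Fix a finite family $\CF\subset\CU_\alpha$, and take $n$ so large that the components $U^n$, $U\in\CF$, are defined and distinct. Let
\begin{align*}
E&=\{z\in L_\alpha(\rho)\,:\,z\in\conv U\text{ for at least $m$ members $U$ of }\CF\},\\
E_n&=\{z\in L_\alpha(\rho)\,:\,z\in\conv U^n\text{ for at least $m$ members $U$ of }\CF\}.
\end{align*}
Lemma \ref{lem:hull} and Fatou's lemma give $\liminf|E_n|\ge|E|$. We will discard the set
\[
Z_n=\big(L_\alpha(\rho)\setminus L_{\alpha_n}(\rho)\big)\ \cup\ J_{\alpha_n}\ \cup\ \bigcup_{U\in\CF}\big(U^n\setminus U^n(\rho)\big).
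\]
Let us check that $|Z_n|\to0$. The first set in the union is controlled by \eqref{eq:thin}, and the second has zero area by (F3). For the remaining sets, let $P$ be any monic quadratic polynomial, with critical value $v$. For a Borel set $A$, a change of variables and comparison with the disk of area $|A|$ about $v$ give
\begin{equation}\label{eq:preimage}
|P^{-1}(A)|=\int_A\frac{dx\,dy}{2|x+iy-v|}\le\sqrt{\pi|A|}.
\end{equation}
The iterate $P_{\alpha_n}^{k(U)}$ maps $U^n\setminus U^n(\rho)$ into $\Delta_{\alpha_n}\setminus\Delta_{\alpha_n}(\rho)$, whose area tends to $0$ by \eqref{eq:thin}. Applying \eqref{eq:preimage} $k(U)$ times shows that $|U^n\setminus U^n(\rho)|\to0$. As $\CF$ is finite, $|Z_n|\to0$.

Now let $z\in E_n\setminus Z_n$. Then $z\in L_{\alpha_n}(\rho)$ and $z\notin J_{\alpha_n}$, so $z\in V\setminus V(\rho)$ for some $V\in\CU_{\alpha_n}$. Since $z\notin Z_n$, the component $V$ is none of the $U^n$ with $U\in\CF$. The point $z$ lies in the convex hull of $V$ and in the convex hulls of $m$ of the $U^n$, so $M_{\alpha_n}(z)\ge m+1$.

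The lower limit in the statement is therefore at least $|E|$. Letting $\CF$ increase to $\CU_\alpha$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layers}]
We use induction on $m$, keeping $\rho$ and $\eps$ fixed. For $m=0$ take $\alpha'=\alpha$. Suppose that $\alpha'$ satisfies the three inequalities for $m$, and apply Proposition \ref{prop:thin} and Lemma \ref{lem:onemore} with $\alpha'$ in place of $\alpha$. The inequalities are strict, so all sufficiently late terms of the resulting sequence satisfy them for $m+1$.
\end{proof}

It remains to pass to a limit. Lemma \ref{lem:hull} is not available for perturbations outside $\CS$, and the fingers which carry the convex hulls could be pinched off in the limit. To prevent this we use a topology in which the conformal radius is continuous.

\begin{proof}[Proof of Proposition \ref{prop:tail}]
\noindent{\bf Step 1.} Since $\alpha\mapsto r_\alpha$ is upper semicontinuous, the set
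\[
\{(\alpha,r_\alpha):r_\alpha>0\}
=\{(\alpha,s):s>0\}\cap\{(\alpha,s):s\le r_\alpha\}\cap\bigcap_{j\ge1}\{(\alpha,s):s>r_\alpha-1/j\}
\]
is a $G_\delta$ subset of $\R^2$. Let $\CX$ be its intersection with the closure of $\{(\alpha,r_\alpha):\alpha\in\CS\}$. Then $\CX$ is also a $G_\delta$ set, and hence a Baire space. We identify its points with their first coordinates. Thus $\CS$ is dense in $\CX$, and convergence $\alpha_n\to\alpha$ in $\CX$ means that $\alpha_n\to\alpha$ in $\R$ and $r_{\alpha_n}\to r_\alpha$. For $j\ge1$ define
\begin{align*}
G_j&=\{\alpha\in\CX\,:\,|\{M_\alpha\ge m\}|>a_m\text{ for some }m\ge j\},\\
H_j&=\{\alpha\in\CX\,:\,|J_\alpha|<1/j\text{ and }d(c_\alpha,\Delta_\alpha)<1/j\}.
\end{align*}
Any $\theta$ which belongs to all these sets has the required properties; recall that $c_\theta\notin\Delta_\theta$. So it suffices to show that they are open and dense in $\CX$.

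\medskip
\noindent{\bf Step 2.} Let $\alpha_n\to\alpha$ in $\CX$. Lemma \ref{lem:cont} applies with $\rho=r_\alpha$, so every point of every $U\in\CU_\alpha$ lies in $U^n$ for large $n$. Consequently every point of $\conv U$ lies in $\conv U^n$ for large $n$. Distinct components have distinct continuations, so $\liminf M_{\alpha_n}\ge M_\alpha$ pointwise, and Fatou's lemma gives
\[
\liminf_{n\to\infty}|\{M_{\alpha_n}\ge m\}|\ge|\{M_\alpha\ge m\}|\qquad\text{for every }m.
\]
By parts (iii) and (iv) of Lemma \ref{lem:cont}, every point outside $J_\alpha$ is outside $J_{\alpha_n}$ for large $n$, and every point of $\Delta_\alpha$ is in $\Delta_{\alpha_n}$ for large $n$. Therefore
\[
\limsup_{n\to\infty}|J_{\alpha_n}|\le|J_\alpha|,\qquad
\limsup_{n\to\infty}d(c_{\alpha_n},\Delta_{\alpha_n})\le d(c_\alpha,\Delta_\alpha).
\]
Hence $G_j$ and $H_j$ are open.

\medskip
\noindent{\bf Step 3.} By (F3) the set $H_j$ contains $\CS$, so it is dense. To treat $G_j$, let $\alpha\in\CS$ and $0<\delta<r_\alpha$. Put $\rho=r_\alpha-\delta$ and $T=|L_\alpha(\rho)|$. We have $T>0$, because $L_\alpha(\rho)$ contains $\Delta_\alpha\setminus\Delta_\alpha(\rho)$. Choose $m\ge j$ with $a_m<T/2$. By upper semicontinuity there is a positive $\eps<\min(\delta,T/2)$ such that $r_{\alpha'}<r_\alpha+\delta$ whenever $|\alpha'-\alpha|<\eps$. Proposition \ref{prop:layers} now provides an $\alpha'\in\CS$ with
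\[
|\alpha'-\alpha|<\delta,\qquad |r_{\alpha'}-r_\alpha|<\delta,\qquad |\{M_{\alpha'}\ge m\}|>T/2>a_m .
\]
Thus the closure of $G_j$ in $\CX$ contains $\CS$, and $G_j$ is dense.
\end{proof}

The number $\theta$ found in this way is of high type, and $N$ may be taken as large as we wish. By \citet{ch17} and \citet{sy}, we may therefore also assume that the Siegel disk in Theorem \ref{thm:main} is a Jordan domain.

\appendix
\section{Basic facts on quadratic Siegel disks}

We first list the classical results used above. We then prove the elementary lemma which lets us follow a Fatou component when $\alpha$ is perturbed.

\subsection*{Standard results}

\begin{itemize}
\item[(F1)] We have $r_\alpha>0$ if and only if $\alpha$ is a Brjuno number. In that case every holomorphic germ fixing $0$ with multiplier $e^{2\pi i\alpha}$ is linearizable. These are the theorems of Siegel, Brjuno and Yoccoz; see \citet{yoccoz}.
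\item[(F2)] If $r_\alpha>0$, then $\partial\Delta_\alpha\subset\CP_\alpha$ and $c_\alpha\in J_\alpha$, and every $U\in\CU_\alpha$ is mapped conformally onto $\Delta_\alpha$ by an iterate of $P_\alpha$. This follows from Fatou's theorem on the boundaries of rotation domains, Sullivan's no wandering domains theorem, and the fact that a quadratic polynomial has at most one non-repelling cycle in $\C$; see \citet{milnor}.
\item[(F3)] If $\alpha$ is irrational with bounded partial quotients, then $r_\alpha>0$ and $c_\alpha\in\partial\Delta_\alpha$ (Douady, Ghys, Herman and \'Swi\c atek; see \citealp{douady}). Moreover $|J_\alpha|=0$ \citep{petersen}.
\end{itemize}

Since $P_\alpha$ is injective on $\Delta_\alpha$, it follows from (F2) that each $U\in\CU_\alpha$ contains exactly one point whose orbit hits $0$, namely $g_U(0)$. This orbit first hits $0$ at time $k(U)$.

\subsection*{Continuation of Fatou components}

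\begin{Lemma}\label{lem:cont}
Let $\alpha_n\to\alpha$ in $\R$, and suppose that $0<\rho\le\liminf r_{\alpha_n}$. Then $r_\alpha\ge\rho$. In particular $\alpha\mapsto r_\alpha$ is upper semicontinuous. Furthermore, each $U\in\CU_\alpha$ has a continuation $U^n\in\CU_{\alpha_n}$, defined for all large $n$, such that the continuation of $\Delta_\alpha$ is $\Delta_{\alpha_n}$ and the following hold.
\begin{itemize}
\item[(i)] For large $n$ we have $k(U^n)=k(U)$. If $U\neq V$, then $U^n\ne V^n$ for large $n$.
\item[(ii)] Let $0<s<r_\alpha$. For large $n$ there is a holomorphic map $g_n$ on $\Delta_\alpha(s)$ with $P_{\alpha_n}^{k(U)}\circ g_n=\mathrm{id}$ and $g_n(0)\in U^n$, and $g_n\to g_U$ uniformly on $\Delta_\alpha(s)$.
\item[(iii)] If $z\in U(\rho)$, then there is an $s<\rho$ such that $z\in U^n(s)$ for all large $n$.
\item[(iv)] If $z\notin K_\alpha$, then $z\notin K_{\alpha_n}$ for all large $n$.
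\end{itemize}
\end{Lemma}

\begin{proof}
The normalized univalent maps $\phi_{\alpha_n}$ have subsequences converging locally uniformly on $B(\rho)$. Any limit $\phi$ is univalent and satisfies $P_\alpha(\phi(z))=\phi(e^{2\pi i\alpha}z)$. Hence $\alpha$ is irrational, $r_\alpha\ge\rho$, and $\phi=\phi_\alpha$ on $B(\rho)$, by uniqueness of the normalized linearizing map. So
\begin{equation}\label{eq:phi}
\phi_{\alpha_n}\to\phi_\alpha\qquad\text{locally uniformly on }B(\rho).
\end{equation}

Let $k=k(U)$ and $s<s'<r_\alpha$. The map $P_\alpha^k$ is univalent near $\ol{U(s')}$ and maps $U(s')$ onto $\Delta_\alpha(s')$. By Rouch\'e's theorem, for large $n$ every $w\in\ol{\Delta_\alpha(s)}$ has exactly one preimage $g_n(w)$ under $P_{\alpha_n}^k$ in $U(s')$, counted with multiplicity. The maps $g_n$ are holomorphic on $\Delta_\alpha(s)$ and converge uniformly to $g_U$. For large $n$ the point $g_n(0)$ is the unique zero of $P^k_{\alpha_n}$ near $g_U(0)$, so it does not depend on $s$ or $s'$. Define $U^n$ to be the Fatou component of $P_{\alpha_n}$ containing it. This gives (ii).

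For large $n$ the orbit of $g_n(0)$ first hits $0$ at time $k$, so $k(U^n)=k$. The points $g_n(0)$ associated with two different components have different limits, and each component of $P_{\alpha_n}$ contains only one point whose orbit hits $0$. This gives (i).

For (iii), choose $s<s_1<\rho$ with $z\in U(s)$, and let $g_n$ be the inverse branch on $\Delta_\alpha(s_1)$ constructed above. The points $w_n=P_{\alpha_n}^k(z)$ converge to a point of $\Delta_\alpha(s)$. By \eqref{eq:phi}, for large $n$ we have
\[
w_n\in\Delta_{\alpha_n}(s)\subset\Delta_\alpha(s_1).
\]
The set $g_n(\Delta_{\alpha_n}(s))$ is connected, lies in the Fatou set of $P_{\alpha_n}$ and contains $g_n(0)$. It is therefore contained in $U^n$, and equals $U^n(s)$. By uniqueness of the preimage, $z=g_n(w_n)\in U^n(s)$.

Finally, if $z\notin K_\alpha$ then $|P_\alpha^j(z)|>2$ for some $j$. The same inequality holds for $P_{\alpha_n}$ when $n$ is large, which proves (iv).
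\end{proof}

\end{document}
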